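\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\cptwo}{\mathbb CP^2}
\newcommand{\cptwobar}{\overline{\mathbb CP}{}^2}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sub}{Sub}
\DeclareMathOperator{\diff}{Diff}
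\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\sw}{SW}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Exotic families of embeddings of every 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed connected oriented $3$-manifold has exotic families of embeddings, parameterized by spheres of any positive dimension, in a connected sum of copies of $\cptwo$ and $\cptwobar$. In any prescribed range of degrees, with no restriction on parity, these families generate infinite rank summands of the homotopy and homology groups of the space of embeddings and of the space of submanifolds. They are topologically trivial, and become smoothly trivial after one stabilization. If tori are allowed as parameter spaces, a single ambient manifold gives infinite rank summands in homology in every positive degree.
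\end{abstract}
\maketitle

\section{Introduction}
Gauge theory for families shows that the smooth and topological categories in dimension four differ at the level of higher homotopy groups. In this paper we study that difference for embeddings of a $3$-manifold $Y$ in a simply connected $4$-manifold $Z$. We write $\emb(Y,Z)$ and $\emb^{\Top}(Y,Z)$ for the spaces of smooth and of locally flat embeddings, and $\sub(Y,Z)=\emb(Y,Z)/\diff(Y)$ for the space of submanifolds.

Auckly and Ruberman \cite[Theorem 1.3]{AR} considered those $Y$ that embed in $K3\cs\cptwobar$ away from an elliptic fiber. Given $r$ and $k$, they found a manifold $Z$ for which
\begin{equation}\label{E:ker}
\ker\left[H_j(\emb(Y,Z))\to H_j(\emb^{\Top}(Y,Z))\right]
\end{equation}
has a rank $r$ summand generated by spherical classes, for $1\le j\le k$ with $j\equiv k \pmod 2$. When $Y$ is a homology sphere, their spheres are null-homotopic in $\emb^{\Top}(Y,Z)$ and in $\emb(Y,Z\cs\sss)$. Our first theorem removes both hypotheses on $Y$ and the parity condition, makes the rank infinite, and applies equally to submanifolds. Write $Z_{a,b}=a\cptwo\cs b\cptwobar$.

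\begin{theorem}\label{T:A}
Let $Y$ be any closed connected oriented $3$-manifold, and let $k\ge1$. For all sufficiently large $n$ there is an embedding $\iota$ of $Y$ in $Z=Z_{n,n+1}$, together with classes
\[
J^j_p\in\pi_j(\emb(Y,Z),\iota),\qquad 1\le j\le k,\quad p=1,2,\dots,
\]
such that for every $j$:
\begin{enumerate}
\item the $J^j_p$ are a basis for a $\Z^\infty$ summand of $\pi_j(\emb(Y,Z),\iota)$, and their images are bases for $\Z^\infty$ summands of $H_j(\emb(Y,Z))$, $\pi_j(\sub(Y,Z),\iota(Y))$ and $H_j(\sub(Y,Z))$;
\item each $J^j_p$ is trivial in $\pi_j(\emb^{\Top}(Y,Z))$ and in $\pi_j(\emb(Y,Z\cs\sss))$.
\end{enumerate}
In particular, the $J^j_p$ generate a $\Z^\infty$ summand of the kernel \eqref{E:ker}.
\end{theorem}

The embedding $\iota$ does not have to be specially constructed. Any embedding separates $Z$ into two pieces $Z_+$ and $Z_-$. Let $A_\pm\subset H_2(Z;\R)$ be the image of $H_2(Z_\pm;\R)$, and call the embedding \emph{indefinite} if each of $A_+$ and $A_-$ contains a non-zero class of square zero. For instance, every embedding becomes indefinite when a copy of $\sss$ is added on each side.

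\begin{theorem}\label{T:B}
There is a universal constant $C$ with the following property. If $a-b$ is odd and $a,b\ge C(k+|a-b|)$, then the conclusions of Theorem~\ref{T:A} hold for every $Y$ and every indefinite embedding $\iota\colon Y\to Z_{a,b}$.
\end{theorem}

The ambient manifold in these theorems grows with $k$, as it does in \cite{AR}. We do not know how to avoid this for homotopy groups (see Question~\ref{Q}). For homology it can be avoided.

\begin{corollary}\label{C:all}
Let $\iota\colon Y\to Z$ be as in Theorem~\ref{T:A} or~\ref{T:B}, with $k=1$. The infinite torus $T^\infty=\bigcup_rT^r$ is a homotopy retract of the component of $\iota$ in $\emb(Y,Z)$, and of the corresponding component of $\sub(Y,Z)$. It is null-homotopic in $\emb^{\Top}(Y,Z)$. Hence, for this one manifold $Z$, the kernel \eqref{E:ker} has a $\Z^\infty$ summand for every $j\ge1$.
\end{corollary}

The families in \cite{AR} are detected by cutting $Z$ along $Y$ and capping off one side. This requires an embedding of $Y$ in a manifold with non-trivial gauge-theoretic invariants, and \cite{AR} asks whether one always exists. Some $3$-manifolds embed in no closed symplectic $4$-manifold \cite{DLM}, so the restriction on $Y$ there is a real one. Auckly and Ruberman note that Seiberg-Witten theory should improve finite rank to infinite rank, and in \cite{AR2} they obtain $\Z^\infty$ summands for $Y=S^3$ and $S^1\times S^2$, again in degrees of one parity. Spaces of submanifolds are treated in \cite{AR} for some $Y$ whose diffeomorphism groups are well understood. For exotic embeddings of $3$-manifolds at the level of $\pi_0$, see also \cite{IKMT,KMT,Yasui}.

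We use a vanishing theorem in place of a non-vanishing one. For suitable spin$^c$ structures, stretching $Z$ along $Y$ removes all solutions of the Seiberg-Witten equations. A family of submanifolds then determines a family of metrics and perturbations without solutions, and we count the solutions that appear when that family is contracted. The idea of obstructing an isotopy by a vanishing theorem is due to Baraglia \cite{Bar} for surfaces, and to Iida, Konno, Mukherjee and Taniguchi \cite{IKMT} for certain $3$-manifolds. Our vanishing theorem, proved in Section~\ref{S:sub}, is a dimension count. It needs no information about the Floer homology of $Y$, and it allows $Y$ to vary in a non-trivial bundle.

The families themselves are orbits of $\iota$ under families of diffeomorphisms. These are built in Section~\ref{S:stab} by the commutator recursion of \cite{AR,AR2}, starting from diffeomorphisms of the kind introduced by Ruberman \cite{Ru98}. To obtain summands we need an invariant that is exactly $1$, and for this we use Ruberman's device \cite{Ru01} of summing over an orbit of spin$^c$ structures. The parity condition is removed by using the equations for both orientations of $Z$.

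\medskip\noindent
{\bf Conventions:} Manifolds are smooth and oriented, and $Y$ is closed and connected. Coefficients are in $\Z$ unless indicated, and we identify $H^2$ with $H_2$ when the intersection form is unimodular. We write $\Z^\infty$ for the direct sum of countably many copies of $\Z$, and we set $U=\sss$ and $M=\cptwo\cs2\cptwobar\cong U\cs\cptwobar$. The connected sum in Theorem~\ref{T:A}(2) is taken in a ball that misses all the embeddings in our families.

\section{Invariants of families}\label{S:inv}
Let $Z$ be a closed simply connected $4$-manifold with a homology orientation. We label a spin$^c$ structure by its Chern class, a characteristic element $c\in H^2(Z)$. A \emph{parameter} is a pair $\varpi=(g,\eta)$ of a metric and a real $2$-form. We write the Seiberg-Witten equations as
\[
D_A\phi=0,\qquad (c(A)-\eta)^+=\mu(\phi),
\]
where $c(A)$ is the Chern form of the determinant connection and $\mu$ is the usual quadratic map, suitably normalized. The virtual dimension is $\dim(c)=\frac14(c^2-\sigma(Z))-1-b^+(Z)$. If $s_-$ denotes the negative part of the scalar curvature, the Weitzenb\"ock formula shows that solutions satisfy
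\begin{equation}\label{E:bound}
\|c(A)\|^2_{L^2}\le \text{const}\cdot\bigl(\|s_-\|_{L^2}^2+\|\eta\|^2_{L^2}\bigr)-c^2 .
\end{equation}

Fix $d\ge2$, assume $b^+(Z)\ge d+2$, and let $\calS_d$ be the set of characteristic classes with $\dim(c)=-d$. For $\calO\subset\calS_d$, let $\diff(Z,\calO)$ be the group of diffeomorphisms preserving the orientation, the homology orientation, and the set $\calO$. Consider a bundle $\calZ$ with this structure group over a closed oriented $d$-manifold. Choose generic fiberwise parameters, and count with signs the solutions on all fibers for all classes in $\calO$. The count is finite by \eqref{E:bound}, and defines a homomorphism
\[
\sw(\,\cdot\,,\calO)\colon\Omega^{SO}_d(B\diff(Z,\calO))\to\Z ;
\]
see \cite{Ru01,Konno,KL}. For $\alpha\in\pi_{d-1}(\diff(Z))$, let $\calZ[\alpha]\to S^d$ be the bundle with clutching map $\alpha$, and put $\sw(\alpha,c)=\sw(\calZ[\alpha],\{c\})$. This is additive in $\alpha$ and vanishes for all but finitely many $c$. For an orientation-preserving diffeomorphism $\psi$ we have
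\begin{equation}\label{E:nat}
\sw(\psi\alpha\psi^{-1},\psi_*c)=\pm\sw(\alpha,c),
\end{equation}
with the plus sign if $\psi$ preserves the homology orientation.

The same number can be viewed as a linking number. The space of parameters is contractible. Let $\Pi_c$ be the open subset on which there are no solutions for $c\in\calS_d$. Counting solutions over a generic $d$-chain that bounds a given cycle defines a homomorphism
\[
\lk_c\colon H_{d-1}(\Pi_c)\to\Z .
\]
Let $\varpi\in\Pi_c$, and compute $\sw(\alpha,c)$ using the constant parameter $\varpi$ on one hemisphere. With the appropriate sign convention this gives
\begin{equation}\label{E:lk}
\lk_c\,[\,\theta\mapsto\alpha(\theta)_*\varpi\,]=\sw(\alpha,c).
\end{equation}

We compute these invariants with the standard theorem on gluing irreducible solutions to reducible ones.

\begin{proposition}[\cite{Ru01,BK}]\label{P:glue}
Let $X$ and $X'$ be closed and simply connected, with $b^+(X)\ge2$ and $b^+(X')=d$. Let $c_0$ and $c'$ be characteristic classes on them with $\dim(c_0)=0$ and $(c')^2=\sigma(X')$. Let $(g_t,\eta_t)$ be a generic family of parameters on $X'$ over a $d$-cube, standard near the point where the connected sum is formed. Suppose that the $g_t$-harmonic self-dual part $w(t)$ of $c'-\eta_t$ does not vanish on the boundary of the cube. Join this family to a fixed generic parameter on $X$ by a sufficiently long round neck. Then on $X\cs X'$ the class $c_0+c'$ has no solutions over the boundary, and the signed count of solutions over the cube is $\pm\deg(w)\sw(X,c_0)$.
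\end{proposition}

The formula in \cite{BK} is stated for a closed base, but it comes from a description of the moduli space that is local in the base, which we recall. On $X$ all solutions are irreducible. On $X'$ the irreducible solutions have parameterized dimension $-1$, so only the reducibles occur, at the zeros of $w$. At such a zero the Dirac operator is invertible and $dw$ maps isomorphically onto $H^+(X')$. The gluing is therefore unobstructed, and the stabilizer of the reducible absorbs the gluing angle. The moduli space is thus the product of the moduli space of $X$ with $w^{-1}(0)$, and by excision it has the product orientation up to an overall sign. See also \cite[Theorem 5.4]{AR2}, and \cite{Fro} for a general treatment of gluing with parameters and orientations.

We apply this to Ruberman's diffeomorphism of $M$. Fix a diffeomorphism of the disk bundle of Euler number $-1$ over $S^2$ that is the identity near the boundary and acts by $-1$ on $H_2$. Every oriented sphere $S$ of square $-1$ then gives a reflection $\rho^S$, supported near $S$, which acts on homology by $x\mapsto x+2(x\cdot S)S$ and preserves the homology orientation. Isotopic spheres give isotopic reflections, by the uniqueness of tubular neighborhoods and the connectedness of $\operatorname{Map}(S^2,SO(2))$.

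Let $H,E_1,E_2$ be the usual basis of $H_2(M)$. Choose spheres $S_1$ and $S_2$ in the classes $E_2$ and $c_M=H-E_1-E_2$, and set
\[
f=\rho^{S_1}\rho^{S_2},\qquad F=H-E_1 .
\]
The class $c_M$ is characteristic, $c_M^2=\sigma(M)$, $F^2=0$, and
\begin{equation}\label{E:orbit}
f_*F=F,\qquad f_*^nc_M=c_M-2nF .
\end{equation}
On a sum $X\cs dM$ with $d$ copies of $M$, we use a subscript $i$ for the $i$th copy. Given commuting diffeomorphisms $u_1,\dots,u_d$, let $\calT(u_1,\dots,u_d)$ be the bundle over $T^d$ with these monodromies. The case $d=1$ of the next computation is in \cite{Ru01}.

\begin{lemma}\label{L:torus}
Let $X$ and $c_0$ be as in Proposition~\ref{P:glue}, and let
\begin{equation}\label{E:O}
\calO=\Bigl\{c_0+\sum_i (c_{M,i}-2n_iF_i)\ :\ n\in\Z^d\Bigr\}\subset H^2(X\cs dM).
\end{equation}
Then $\sw(\calT(f_1,\dots,f_d),\calO)=\pm\sw(X,c_0)$.
\end{lemma}

\begin{proof}
Put $X'=dM$ and $c'=\sum c_{M,i}$. Choose generic parameters on the $X'$-bundle over $T^d$, and join them by a neck to a fixed parameter on $X$. They lift to a $\Z^d$-equivariant family over $\R^d$. Since $\Z^d$ acts freely and transitively on $\calO$, the invariant is the number of solutions over $\R^d$ for the single class $c_0+c'$.

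The neck has positive scalar curvature, so the bound \eqref{E:bound} does not depend on its length. Pairing $c(A)$ with fixed closed forms supported in the copies of $M$, we find a finite subset of $\calO$, independent of the length, that contains every class with solutions over $[0,1]^d$. Equivalently, all solutions for $c_0+c'$ lie over a fixed compact subset of $\R^d$. By Proposition~\ref{P:glue}, applied to a large cube, it is enough to show that $w$ is proper and has degree $\pm1$.

The span of the $F_i$ is isotropic, so it projects injectively to every maximal positive subspace of $H^2(X';\R)$. Hence \eqref{E:orbit} shows that $|w(t)|\to\infty$. This remains true, uniformly, as we scale $\eta_t$ to zero and deform the family of positive subspaces equivariantly. The space of maximal positive subspaces is contractible, so we may deform to the family spanned by $\omega(t_1),\dots,\omega(t_d)$. Here $\omega$ is an equivariant path of unit vectors in the positive cone of $H^2(M;\R)$, and $\omega(t_i)$ lies in the $i$th summand. Now $w(t)=(c_M\cdot\omega(t_i))_i$. Since $F\cdot\omega>0$, equation \eqref{E:orbit} shows that $c_M\cdot\omega(t)$ tends to infinity with opposite signs at the two ends of $\R$. So $\deg(w)=\pm1$.
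\end{proof}

\section{Stabilization and commutators}\label{S:stab}
The goal of this section is the following supply of families of diffeomorphisms.

\begin{theorem}\label{T:diff}
There is a constant $C_0$ with the following property. Let $Z=Z_{a,b}$ and $d\ge2$, where $a-d$ is odd and $a\ge C_0(d+|a-b|)$, and let $B^4\subset Z$ be a ball. For every primitive $c\in\calS_d$ there is a based family $\beta\colon S^{d-1}\to\diff(Z)$, equal to the identity on $B^4$, such that $\sw(\beta,c)=1$ and $\beta$ is null-homotopic in $\homeo(Z)$ and in $\diff(Z\cs U)$.
\end{theorem}

\subsection{Building blocks}
Let $N$ be the nucleus of the $K3$ surface $E(2)$, and let $N_p$ be the result of a log transform of odd multiplicity $p$ on its fiber. These manifolds are simply connected, their common boundary is a homology sphere, and both have the intersection form of $U$ \cite{nuclei}. Put
\[
R=N\cs\cptwobar,\qquad R_p=N_p\cs\cptwobar,\qquad V=R\cs M .
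\]
The first lemma is a form of results of Mandelbaum, Moishezon and Gompf; see \cite{sums}.

\begin{lemma}\label{L:dissolve}
{\bf (a)} $R_p\cs M$ is diffeomorphic to $R\cs M$ relative to the boundary.

{\bf (b)} If $X$ is a sum of $X_1$ and $X_2$ along tori of square zero, and all three are simply connected, then $X\cs M\cong X_1\cs X_2\cs M\cs U$.
\end{lemma}

\begin{proof}
The log transform is the product of $S^1$ with an integral surgery on the core of a solid torus. Its trace is a cobordism rel boundary with one $2$-handle and one $3$-handle. The level between these handles is obtained from either end by surgery on a circle. As both ends are simply connected, this surgery is a connected sum with an $S^2$-bundle over $S^2$. The sum of either such bundle with $\cptwobar$ is $M$, which proves (a). For (b), attaching $T^2\times D^2\times[0,1]$ gives a cobordism from $X_1\sqcup X_2$ to $X$ with handles of indices $1,2,2,3$. Apply the same argument to the level below the $3$-handle.
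\end{proof}

Because we will use both orientations of $Z$, we need symplectic manifolds of positive signature. We dissolve them as in \cite{HKW}.

\begin{lemma}\label{L:geog}
If $C_0$ is large enough and $a,b,d$ are as in Theorem~\ref{T:diff}, then $Z_{a,b}\cong X\cs dM$, where $X$ is a simply connected symplectic manifold with $b^+(X)\ge3$ that contains $d$ disjoint copies of $R$.
\end{lemma}

\begin{proof}
There is a closed simply connected symplectic manifold $P$ with $\sigma(P)>0$ that contains a symplectic torus of square zero with simply connected complement \cite{Park}; see also \cite{AP}. Let $\chi_P=\frac12(b^+(P)+1)$, and write
\[
\tfrac12(a-d+1)=m\chi_P+2l+\epsilon,\qquad \epsilon\in\{0,1\},\quad 2d\le 2l+\epsilon<2d+\chi_P .
\]
Let $X_0$ be a symplectic sum \cite{Gompf} of $m$ copies of $P$, $l$ copies of $E(2)$ and $\epsilon$ copies of $E(1)$, along parallel copies of the given torus and of the elliptic fibers. It is simply connected. The signature and Euler characteristic add, so $b^+(X_0)=a-d$ and $\sigma(X_0)\ge m-8(2d+\chi_P)$. Each $E(2)$ contains a nucleus disjoint from the fibers that were used \cite{GM}, so $X_0$ contains $d$ disjoint copies of $N$. For large $C_0$, the number $r=\sigma(X_0)-d-(a-b)$ is at least $d$. Then $X=X_0\cs r\cptwobar$ contains $d$ disjoint copies of $R$, and $X\cs dM$ has $b^+=a$ and $b^-=b$.

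By Lemma~\ref{L:dissolve}(b), $X_0\cs M$ is the connected sum of the $m+l+\epsilon$ pieces with $\cptwobar\cs(m+l+\epsilon)U$. By Wall's stabilization theorem \cite{Wall-h}, there is an $m_0$ such that the sum of $\cptwobar\cs m_0U$ with any one of $P$, $E(2)$, $E(1)$ is some $Z_{a',b'}$. This manifold again has $\cptwobar\cs m_0U$ as a summand. For large $C_0$ we have $m\ge m_0$, so the pieces can be dissolved one at a time.
\end{proof}

The manifold $V$ is the sum of $U$ and a simply connected manifold with indefinite unimodular form. By Wall's realization theorem \cite{Wall-d}, every automorphism of its intersection form comes from a diffeomorphism. (Wall's diffeomorphisms are supported in the interior, so a homology sphere boundary makes no difference.) We may therefore choose the diffeomorphism
\[
\varphi\colon R_p\cs M\to V
\]
of Lemma~\ref{L:dissolve}(a) to be the identity on $H_2(\cptwobar)\oplus H_2(M)$. It then carries $H_2(N_p)$ onto $H_2(N)$. Define diffeomorphisms of $V$, equal to the identity near the boundary, by
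\[
f'=\varphi f\varphi^{-1},\qquad \gamma=f'f^{-1}.
\]

\begin{lemma}\label{L:gamma}
Relative to the boundary, $\gamma$ is topologically isotopic to the identity on $V$, and smoothly isotopic to the identity on $V\cs U$. Here the sum is formed near $\partial V$.
\end{lemma}

\begin{proof}
The map $\gamma$ acts trivially on $H_2(V)$. A homeomorphism rel boundary with this property, of a compact simply connected $4$-manifold bounded by a homology sphere, is topologically isotopic to the identity rel boundary \cite{OP}; this extends the theorem of Perron and Quinn \cite{Perron,Quinn,GGHKP}.

For the second statement we use \cite{AKMRS}: two homologous non-characteristic spheres with simply connected complements in a simply connected $4$-manifold become isotopic after a sum with $U$. The spheres $S_i$ and $\varphi(S_i)$ are homologous. Their complements are simply connected because their square is $-1$, and they are not characteristic because they are orthogonal to the exceptional class of $R$. Hence $f'=\rho^{\varphi(S_1)}\rho^{\varphi(S_2)}$ is isotopic to $f$ on $V\cs U$.
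\end{proof}

\subsection{Spherical families}
By Lemma~\ref{L:geog}, $Z=X\cs dM$ contains disjoint copies $V_1,\dots,V_d$ of $V$, carrying diffeomorphisms $f_i,f'_i,\gamma_i$. Join each $V_i$ to $V_{i+1}$ by a tube, the tubes being disjoint. Let $V_{[i,l]}$ be the union of $V_i,\dots,V_l$ and the tubes between them. Since $V_{i+1}$ contains a punctured copy of $U$, Lemma~\ref{L:gamma} gives, for $i<d$, a smooth isotopy $\Gamma_i(t)$ from the identity to $\gamma_i$ supported in the interior of $V_{[i,i+1]}$. Following \cite{AR,AR2}, define families over cubes by
\[
G_1=\Gamma_1,\qquad G_{i+1}(t,s)=[G_i(t),\Gamma_{i+1}(s)],\qquad
\alpha_1=\gamma_1,\qquad \alpha_{i+1}(t)=[G_i(t),\gamma_{i+1}],
\]
where $t\in[0,1]^i$. By induction, $G_i$ is supported in $V_{[1,i+1]}$ and $\alpha_i$ in $V_{[1,i]}$, and $G_i$ equals $\alpha_i$ on the face $t_i=1$ and the identity on all other faces. The inductive step uses only the following consequence of these statements:
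\begin{equation}\label{E:comm}
[G_i(t),u]=1\quad\text{if } t\in\partial[0,1]^i \text{ and } u \text{ is supported away from } V_{[1,i]}.
\end{equation}
In particular $\alpha_i$ is a based family over $S^{i-1}$. Put $\alpha=\alpha_d$.

In the formula for $\alpha$, replace $\gamma_d$ by either of the isotopies of Lemma~\ref{L:gamma}. By \eqref{E:comm}, we obtain based contractions of $\alpha$ in $\homeo(Z)$ and in $\diff(Z\cs U)$. The sum with $U$ is formed in a ball near $\partial V_d$ that misses the supports of $\gamma_d$ and the $\Gamma_i$. After an isotopy, we may assume that it is the given ball $B^4$.

\begin{lemma}\label{L:bord}
The bundle $\calZ[\alpha]$ is bordant to $\pm\calT(\gamma_1,\dots,\gamma_d)$, through a bundle whose structure group acts trivially on homology.
\end{lemma}

\begin{proof}
Let $\mathcal G_i$ be the group of homologically trivial diffeomorphisms supported in $V_{[1,i]}$. We show that $\calZ[\alpha_i]=\pm\calT(\gamma_1,\dots,\gamma_i)$ in $\Omega^{SO}_i(B\mathcal G_i)$. This is clear for $i=1$. Since $\gamma_{i+1}$ commutes with $\mathcal G_i$, it acts on every bundle with that structure group. So by induction $\pm\calT(\gamma_1,\dots,\gamma_{i+1})$ is bordant to the mapping torus of $\gamma_{i+1}$ acting on $\calZ[\alpha_i]\to S^i$.

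As a $\mathcal G_{i+1}$-bundle, $\calZ[\alpha_i]$ is trivialized by $G_i$. In this trivialization the automorphism is $\gamma_{i+1}$ over one hemisphere and $G_i\gamma_{i+1}G_i^{-1}$ over the other. In other words, it is $\alpha_{i+1}\gamma_{i+1}$. Using a pair of pants, the mapping torus of a product is bordant to the union of the mapping tori of the factors. The mapping torus of the constant family $\gamma_{i+1}$ extends over $D^{i+1}\times S^1$. That of $\alpha_{i+1}$ is trivial near $\mathrm{pt}\times S^1\subset S^i\times S^1$, and surgery on this circle turns it into $\calZ[\alpha_{i+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
For $I\subset\{1,\dots,d\}$, let $X_I$ be obtained from $X$ by replacing the $i$th copy of $N$ by $N_p$ for each $i\in I$. The maps $\varphi$ give a diffeomorphism $X_I\cs dM\to Z$, which identifies $H^2(X_I)$ with $H^2(X)$. We first choose $p$ and a class $c_0$ with $\dim(c_0)=0$ such that
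\begin{equation}\label{E:c0}
\sw(X_I,c_0)=\pm1\ \text{ for } I=\{1,\dots,d\},\qquad \sw(X_I,c_0)=0\ \text{ for all other } I .
\end{equation}

By the adjunction inequality, a basic class of $X$ restricts on each nucleus to $m$ times the fiber class, where $m$ is even. The log transform formula \cite{FS} says that replacing $N$ by $N_p$ replaces this class by $p$ classes with the same invariant. They agree with the original class off the nucleus, and on $N_p$ they are $mp+e$ times the multiple fiber, for $e$ even and $|e|\le p-1$. There is no cancellation, since $mp+e$ determines $m$ and $e$.

Start with the canonical class of $X$, which has invariant $\pm1$ \cite{Taubes}. In each nucleus take $e=\pm(p-1)$ with $em\ge0$, and call the resulting class $c_0$. It satisfies the first half of \eqref{E:c0}, and its restriction to each nucleus is non-zero with divisibility at least $p-1$. If $p$ is large, no basic class of $X$ has such a restriction to any of the nuclei. For $i\notin I$, every basic class of $X_I$ agrees on the $i$th nucleus with a basic class of $X$. This gives the second half of \eqref{E:c0}.

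Let $\calO$ be the set \eqref{E:O}. Both $f_i$ and $f'_i$ lie in $\diff(Z,\calO)$, and diffeomorphisms with different subscripts commute. Using a pair of pants again, the bordism class of $\calT$ is additive in each argument. Therefore $\calT(\gamma_1,\dots,\gamma_d)$ is bordant to a signed sum over $I$ of the bundles $\calT(u_1,\dots,u_d)$, where $u_i=f_i'$ for $i\in I$ and $u_i=f_i$ otherwise. The $I$th term is isomorphic to the bundle $\calT(f_1,\dots,f_d)$ with fiber $X_I\cs dM$. Lemmas~\ref{L:torus} and~\ref{L:bord} and equation \eqref{E:c0} now give
\[
\sum_{c'\in\calO}\sw(\alpha,c')=\sw(\calZ[\alpha],\calO)=\pm1 .
\]

Let $c_1,\dots,c_r$ be the classes that contribute to this sum, and let $c\in\calS_d$ be primitive. The $c_i$ are also primitive, as they pair to $1$ with a class $E_2$. Since $a,b\ge2$, the automorphism group of the intersection form is transitive on primitive characteristic classes of a given square \cite{Wall-o}, and every automorphism is realized by a diffeomorphism \cite{Wall-d}. Choose orientation-preserving diffeomorphisms $\psi_i$ with $(\psi_i)_*c_i=c$, and isotope them to be the identity on $B^4$. By \eqref{E:nat}, a suitable product $\beta=\prod_i\psi_i\alpha^{\pm1}\psi_i^{-1}$ has $\sw(\beta,c)=1$. It inherits both contractions from $\alpha$.
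\end{proof}

\section{Invariants of families of submanifolds}\label{S:sub}
Let $Z$ and $d$ be as in Section~\ref{S:inv}, and put $j=d-1$. Fix an indefinite embedding $\iota\colon Y\to Z$, and let $\sub_\iota$ be the component of $\iota(Y)$ in $\sub(Y,Z)$. We measure the size $\nu(c)$ of a class $c$ relative to $\iota$ in one of two ways.

\smallskip\noindent
\emph{Case 1: $\iota_*\colon H_2(Y)\to H_2(Z)$ is non-zero.} Let $\nu(c)\ge0$ generate the subgroup $c(\iota_*H_2(Y))$ of $\Z$.

\smallskip\noindent
\emph{Case 2: $\iota_*$ is zero.} Then every class on $Z$ restricts to a torsion class on $Y$, and the Mayer-Vietoris sequence gives an orthogonal splitting $H_2(Z;\R)=A_+\oplus A_-$. Both summands are non-degenerate, and hence contain classes of both signs. Write $c=c_++c_-$ and put $\nu(c)=-c_+^2$.

\smallskip
The subgroup $\iota_*H_2(Y)$ and the splitting are the same for all submanifolds in $\sub_\iota$.

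\begin{theorem}\label{T:lambda}
There is a number $\nu_0$ such that for every $c\in\calS_d$ with $\nu(c)>\nu_0$ there is a homomorphism $\lambda_c\colon H_j(\sub_\iota)\to\Z$ satisfying
\[
\lambda_c\,[\,\theta\mapsto\alpha(\theta)(\iota(Y))\,]=\sw(\alpha,c)\qquad\text{for all }\alpha\in\pi_j(\diff(Z)).
\]
\end{theorem}

\subsection{Stretching the neck}
To make $\nu_0$ independent of the homology class, we confine the metrics on the submanifolds to a compact family. Boyd, Bregman and Steinebrunner \cite[Theorem 6.12]{BBS} proved that $B\diff(Y)$ has a CW model with finitely many cells in each dimension. Thickening a skeleton, we obtain a compact manifold $B$ and a smooth principal $\diff(Y)$-bundle $Q\to B$ whose total space is $(j+1)$-connected. Fix a smooth family of metrics on the fibers $Y_b$ of the associated $Y$-bundle. Let $\calE$ be the space of pairs $x=(b,e)$, where $b\in B$ and $e\colon Y_b\to Z$ is an embedding with image in $\sub_\iota$. The projection $\calE\to\sub_\iota$ is a fiber bundle with fiber $Q$, so
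\begin{equation}\label{E:E}
H_j(\calE)\cong H_j(\sub_\iota).
\end{equation}

\emph{Neck data} over $x$ consist of a two-sided collar of $e(Y_b)$ and a parameter $(g,\eta)$ on $Z$, such that on the collar $\eta=0$ and $g$ is the product metric of $[-1,1]\times Y_b$. Replacing $dt^2$ on the collar by $\kappa_\tau(t)^2dt^2$, for a fixed family of even functions $\kappa_\tau$, we obtain parameters $\varpi_\tau$ on $Z$ with a neck of length $\tau$. This operation commutes with diffeomorphisms of $Z$.

In Case~1, we call all neck data \emph{admissible}. In Case~2 we impose two conditions. Let $W$ be the component of the complement of the open collar that carries $A_+$, and let $\widehat W=W\cup[0,\infty)\times Y_b$. Given $c$, fix a class $h\in A_+$ with $(c_+-h)^2>1$; a large multiple of a positive class will do. The first condition is that the data include a decomposition
\begin{equation}\label{E:chamber}
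\eta=\zeta+\eta',\qquad d\zeta=0,\quad [\zeta]=h\in H^2(Z;\R),\quad \|\eta'\|_{L^2}<1,
\end{equation}
with $\zeta$ and $\eta'$ supported in the interior of $W$. The second is that on $\widehat W$ the equations for $c$ have no solution of finite energy. Here the energy of a solution on a cylinder is the drop in the Chern-Simons-Dirac functional.

\begin{lemma}\label{L:empty}
If $\nu(c)$ is sufficiently large, then for any compact family of admissible data, all the parameters $\varpi_\tau$ lie in $\Pi_c$ for all large $\tau$.
\end{lemma}

\begin{proof}
Otherwise there are solutions for a convergent sequence of data and a sequence $\tau\to\infty$. By the energy identity \cite[\S4.5]{KM}, their analytic energy on $Z$ is determined by $c^2$ and $\|\eta^+\|_{L^2}$, and so is bounded. The contribution of each component of the complement of the neck is bounded below, and each segment of the neck makes a non-negative contribution. Hence all of these contributions are bounded above. The compactness theorem \cite[\S5]{KM} gives a limiting solution of finite energy on either side with a cylindrical end attached. In Case~2 this contradicts admissibility.

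In Case~1, translates of the limit subconverge to a solution of the $3$-dimensional equations on some $Y_b$. The curvature of such a solution is bounded in terms of the metric. Since $B$ is compact, this bounds the values of $c$ on a basis of $H_2(Y_b)$, and so bounds $\nu(c)$, by a constant depending only on the family $\{Y_b\}$.
\end{proof}

From now on, families over a finite simplicial complex are taken to be smooth on each simplex.

\begin{lemma}\label{L:extend}
If $\nu(c)$ is sufficiently large, the following holds. For every map $K\to\calE$ from a finite complex of dimension at most $d$, every family of admissible data over a subcomplex extends to a family of admissible data over $K$.
\end{lemma}

We prove this in the next subsection. First we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{T:lambda}]
By \eqref{E:E} we may work with $\calE$. Represent a class as the image of $z\in H_j(K)$ under a map $K\to\calE$ from a finite $j$-complex. Choose admissible data over $K$. For large $\tau$ we get a map $\varpi_\tau\colon K\to\Pi_c$, whose homotopy class does not depend on $\tau$. Define the value of $\lambda_c$ to be $\lk_c((\varpi_\tau)_*z)$.

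Suppose $(K',z')$ represents the same class, and carries its own choice of data. The maps extend to a finite $(j+1)$-complex that contains $K\sqcup K'$ and in which $z$ and $z'$ are homologous. By Lemma~\ref{L:extend} the data extend as well, and by Lemma~\ref{L:empty} the two values agree. Thus $\lambda_c$ is well defined, and disjoint unions show that it is additive.

Finally, choose admissible data over one point $(b,e)$ with $e(Y_b)=\iota(Y)$, and push them forward by $\alpha(\theta)$. Since $\alpha(\theta)$ acts trivially on cohomology, the result is admissible over $(b,\alpha(\theta)e)$. The stretched parameters are $\alpha(\theta)_*\varpi_\tau$, so the formula follows from \eqref{E:lk}.
\end{proof}

\subsection{The dimension count}
The reason for Lemma~\ref{L:extend} is that the moduli spaces on $\widehat W$ have dimension about $\frac14c_+^2$. Some care is needed, because in a family $\{Y_b\}$ degenerate critical points cannot be avoided. We therefore use a Lipschitz estimate in place of a manifold structure on the moduli space.

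\begin{proof}[Proof of Lemma~\ref{L:extend}]
Collars form a contractible space, and the remaining choices in the neck data, including \eqref{E:chamber}, can be patched with partitions of unity. So neck data always extend, and this settles Case~1.

In Case~2 we proceed one simplex $\Delta$ at a time. We are given data satisfying \eqref{E:chamber} over $\Delta$, admissible over $\partial\Delta$. Trivialize the family of manifolds $\widehat W$ over $\Delta$, compatibly with the product structures on the ends, and likewise their bundles of spinors and self-dual forms. Let $\chi\colon\Delta\to[0,1]$ be positive on the interior and vanish to infinite order on $\partial\Delta$. Let $\Omega$ be a separable Banach space of smooth $2$-forms supported in a closed ball $O\subset\operatorname{int}W$, continuously included in $C^\infty$ and dense in $L^2(O)$. We will show that for all $\omega$ outside a meager subset of $\Omega$, the perturbation $\eta_x+\chi(x)\omega$ has no irreducible finite energy solution for any $x\in\operatorname{int}\Delta$. We will also show that \eqref{E:chamber} excludes reducibles. Since \eqref{E:chamber} persists for small $\omega$, this proves the lemma.

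Fix a spin$^c$ connection $A_0$ that is translation invariant on the end and has flat determinant there. Write configurations as $u=(a,\phi)$, where $A=A_0+a$. Let $\mathcal C$ be the separable Banach space of $C^1$ pairs that converge in $C^1$, as $t\to\infty$, to a translation invariant pair.

\smallskip\noindent
\emph{Step 1: every finite energy solution is gauge equivalent to some $u\in\mathcal C$ with $d^*a=0$.}
In temporal gauge, the solution on the end is a gradient line of the Chern-Simons-Dirac functional. This functional is gauge invariant, because $c$ is torsion on $Y_b$. Modulo gauge, the gradient line approaches a compact set of critical points. The \L ojasiewicz-Simon inequality holds near that set with no non-degeneracy assumption (see \cite{Simon,MMR} and \cite[\S4.2]{Nic}). It implies that the gradient line has finite $L^2$ length, and so converges in $L^2(Y_b)$.

Now apply a gauge transformation $e^{i\xi}$, where far out on the end $\xi$ has mean zero on each slice and makes the restriction of $a$ to that slice coclosed. The solution still converges in $L^2$. The curvature, the spinor and their covariant derivatives are bounded, so in this gauge the solution is bounded in every $C^m$. Hence it converges with all derivatives. The $dt$ component of $a$ has mean zero on each slice and tends to zero. So $d^*a$ has the same two properties, and its total integral is zero.

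We can therefore solve $d^*d\xi'=id^*a$ with $\xi'$ tending to a constant, together with all derivatives. Indeed, on the end we use the exponentially decaying Green's operator for functions of slicewise mean zero, and the remaining error has compact support and integral zero. A second gauge transformation then gives $d^*a=0$.

\smallskip\noindent
\emph{Step 2: there are no reducibles.}
For a reducible solution, $(c(A)-\zeta)^+=(\eta')^+$. By Step~1, $a$ tends to a closed form on $Y_b$, so Stokes' theorem gives
\[
\|(c(A)-\zeta)^+\|^2_{L^2}\ \ge\ \int_{\widehat W}(c(A)-\zeta)^2=(c_+-h)^2>1 .
\]
This contradicts \eqref{E:chamber}.

\smallskip\noindent
\emph{Step 3: the index.}
Write the equations, together with $d^*a=0$, as $\mathfrak F(x,\omega,u)=0$. The derivative $\calD$ with respect to $u$ at a solution in $\mathcal C$ is an elliptic operator, asymptotic to a translation invariant one. For $\delta>0$ outside a discrete set, it is Fredholm as an operator
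\[
\calD\colon e^{\delta t}L^2_1\to e^{\delta t}L^2
\]
by \cite{LM}. Note that these spaces allow growth, so $\mathcal C\subset e^{\delta t}L^2_1$.

By excision and the index formula on closed manifolds, $\ind\calD-\frac14c_+^2$ depends only on $\delta$, the limiting operator, and the Euler characteristic and signature of $W$. Up to gauge equivalence, the limiting operators form a compact set that is independent of $c$ and of the neck data. This is because $B$ is compact, $Y$ has finitely many torsion spin$^c$ structures, and the critical sets are compact. A weight that is allowed for one limiting operator is allowed for nearby ones, and gives the same index. So we may choose $\delta$, depending on the solution, so that
\[
\ind\calD\le\tfrac14c_+^2+C_1 ,
\]
where $C_1$ depends only on $\iota$ and the family $\{Y_b\}$. We require $\nu(c)>4(C_1+d)$. Then $\ind\calD+\dim\Delta<0$.

\smallskip\noindent
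\emph{Step 4: at an irreducible solution, $\Omega$ maps onto the cokernel of $\calD$.}
Suppose $(\psi,\vartheta,\xi)$, consisting of a spinor, a self-dual form and a function, annihilates the image of $\calD$ and the self-dual parts of all forms in $\Omega$. Then it solves the adjoint equation, it decays exponentially, and $\vartheta=0$ on $O$. Pairing with the images of infinitesimal gauge transformations shows that $\xi$ is harmonic, so $\xi=0$. Pairing with variations of $a$ supported in $O$ then shows that $\psi=0$ at the points of $O$ where $\phi\ne0$. By unique continuation for $\phi$, such points exist. So $(\psi,\vartheta,\xi)$ vanishes on an open set, and by unique continuation it vanishes everywhere.

\smallskip\noindent
\emph{Step 5: the set of bad $\omega$ is meager.}
The irreducible solutions form a subset $\mathcal M$ of the separable metric space $\operatorname{int}\Delta\times\Omega\times\mathcal C$. So it is enough to show that each point of $\mathcal M$ has a neighborhood in $\mathcal M$ whose image in $\Omega$ is nowhere dense.

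Let $\calD$ be the linearization at the given point, and let $\pi$ be a projection onto $\ker\calD$. By Step~4, we can write $\Omega=\Omega'\oplus\Omega''$, where $\Omega'$ maps isomorphically to the cokernel and $\Omega''$ is closed. Write $\omega=\omega'+\omega''$ accordingly. Take two nearby points $(x_i,\omega_i,u_i)$ of $\mathcal M$, and subtract their equations. Since $\mathfrak F$ is quadratic in $u$, the difference $\mathfrak F(x_1,\omega_1,u_1)-\mathfrak F(x_1,\omega_1,u_2)$ is the linearization at $\frac12(u_1+u_2)$ applied to $u_1-u_2$. That linearization is close to $\calD$ in operator norm, because its coefficients are uniformly close to those of $\calD$. Changing $x_1$ to $x_2$ contributes $O(|x_1-x_2|)$ in the supremum norm, and hence in $e^{\delta t}L^2$. Absorbing the small terms, we obtain
\[
\|u_1-u_2\|_{e^{\delta t}L^2_1}+\|\omega_1'-\omega_2'\|\le\text{const}\cdot\bigl(|x_1-x_2|+\|\pi u_1-\pi u_2\|+\|\omega_1''-\omega_2''\|\bigr).
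\]
Thus on our neighborhood $\omega'$ is a Lipschitz function of $(x,\pi u,\omega'')$. Extend it to a Lipschitz map $\Psi\colon\Theta\times\Omega''\to\Omega'$, where $\Theta$ is a compact ball in $\operatorname{int}\Delta\times\ker\calD$. The image of the neighborhood in $\Omega$ lies in
\[
\{\Psi(y,\omega'')+\omega''\ :\ y\in\Theta,\ \omega''\in\Omega''\}.
\]
This set is closed, since $\Theta$ is compact. By Step~3, $\dim\Theta<\dim\Omega'$, so it meets each translate of $\Omega'$ in a set of measure zero. It is therefore nowhere dense.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}
It remains to find classes to which both Theorem~\ref{T:diff} and Theorem~\ref{T:lambda} apply.

\begin{lemma}\label{L:arith}
Let $Z=Z_{a,b}$, where $a,b\ge2$ and both $a-b$ and $a-d$ are odd. For any indefinite embedding, $\nu$ is unbounded above on the primitive classes in $\calS_d$.
\end{lemma}

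\begin{proof}
Let $L=H_2(Z)$ and $\sigma=a-b$. The set $\calS_d$ consists of the characteristic classes of square $q=\sigma+4(a+1-d)$. Note that $q$ is odd and $q\equiv\sigma\pmod 8$.

In Case~1, let $e_1,\dots,e_r$ be a basis for the primitive closure of the isotropic subgroup $\iota_*H_2(Y)$. Choose $e_i^*\in L$ with $e_i\cdot e_l^*=\delta_{il}$. These $2r$ classes span a unimodular lattice of signature zero. As $\sigma\neq0$, there is a class $v$ orthogonal to them with $v^2\ne0$. A characteristic class pairs evenly with each $e_i$, so by subtracting even multiples of the $e_i^*$ we find one, $y_0$, that is orthogonal to all the $e_i$. Put $y_m=y_0+2mv$. The polynomial $q-y_m^2$ is non-constant, so infinitely many primes divide at least one of its values. All its values are divisible by $8$. Hence there are arbitrarily large primes $\ell\nmid 2q$ with $8\ell\mid q-y_m^2$ for some $m$. The class $c=y_m+2\ell e_1^*+2te_1$ is characteristic, and
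\[
c^2=y_m^2+4\ell\bigl(y_m\cdot e_1^*+\ell\,(e_1^*)^2\bigr)+8\ell t .
\]
The expression in parentheses is even, so we can choose $t\in\Z$ with $c^2=q$. We have $c\cdot e_1=2\ell$ and $c\cdot e_i=0$ for $i>1$, so $\nu(c)\ge2\ell$. The class $c$ is primitive because $2\ell$ and $q$ are coprime.

In Case~2, there is a real null vector $e$ with $e_+^2<0$. Rational points are dense in the null cone, so we may take $e$ to be a primitive element of $L$. Choose $e^*\in L$ with $e\cdot e^*=1$. The orthogonal complement of $e$ and $e^*$ is unimodular and indefinite of odd signature, so it is diagonal. Order its basis so that the first two squares are $+1$ and $-1$, and let $y=(2m+1,2m-1,1,\dots,1)$, where $8m=q-\sigma$. For $t\equiv(e^*)^2\pmod2$, the class $y+te$ is primitive and characteristic with square $q$, and $\nu(y+te)\to\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
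Take $C=2C_0$. Fix $j$ with $1\le j\le k$, and put $d=j+1$. Reversing the orientation of $Z$ exchanges $a$ and $b$, and affects neither the hypotheses nor the conclusions. Since $a-b$ is odd, we may therefore assume that $a-d$ is odd. Choose a ball $B^4$ disjoint from $\iota(Y)$.

Using Lemma~\ref{L:arith} and Theorem~\ref{T:diff}, choose inductively primitive classes $c_m\in\calS_d$ with $\nu(c_m)>\nu_0$, and families $\beta_m$ with $\sw(\beta_m,c_m)=1$. Each $\sw(\beta_l,\cdot)$ has finite support, so we may arrange that $\sw(\beta_l,c_m)=0$ for $l<m$. After adding to each $\beta_l$ a combination of its predecessors, we have $\sw(\beta_l,c_m)=\delta_{lm}$ for all $l$ and $m$.

The homomorphisms $\lambda_{c_m}$ of Theorem~\ref{T:lambda} together map $H_j(\sub_\iota)$ to a direct product, and we modify them so as to land in the direct sum. The space $\sub_\iota$ is a separable metrizable Fr\'echet manifold, so $H_j(\sub_\iota)$ is countable. List its elements as $z_1,z_2,\dots$. Partition the positive integers into sets $I_1,I_2,\dots$ with $|I_p|=p+1$. Any $p$ homogeneous linear equations over $\Z$ in $p+1$ unknowns have a primitive solution. So there is a combination $\lambda'_p$ of the $\lambda_{c_m}$, $m\in I_p$, with coprime coefficients, that vanishes on $z_1,\dots,z_p$. Then $(\lambda_p')_p$ is a homomorphism
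\[
\Lambda\colon H_j(\sub_\iota)\to\Z^\infty .
\]
Since the coefficients are coprime, there is a combination $\beta'_p$ of the $\beta_m$, $m\in I_p$, for which $\lambda'_p$ takes the value $1$ on the family of submanifolds $\beta'_p(\theta)(\iota(Y))$. Define
\[
J^j_p(\theta)=\beta'_p(\theta)\circ\iota .
\]
By construction, $\Lambda$ sends the image of $J^j_p$ to the $p$th basis vector. Each of the four groups in Theorem~\ref{T:A}(1) maps naturally to $H_j(\sub_\iota)$, using the projection onto one component in the case of homology. Composing with $\Lambda$ gives the required splittings. The contractions of $\beta_p'$ in $\homeo(Z)$ and $\diff(Z\cs U)$, composed with $\iota$, prove (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Write $Y$ as the boundary of a $4$-ball with $m$ two-handles attached. The double of this handlebody contains $Y$, and is a connected sum of $m$ $S^2$-bundles over $S^2$. Add one copy of $\cptwobar$, and at least one copy of $U$ on each side of $Y$. This gives an indefinite embedding of $Y$ in $\cptwobar\cs nU\cong Z_{n,n+1}$ for every $n\ge m+2$. Theorem~\ref{T:B} applies once we also have $n\ge C(k+1)$.
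\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:all}]
Let $\beta'_p$ be the loops constructed above for $j=1$, and define
\[
T^\infty\to\emb(Y,Z),\qquad(\theta_1,\theta_2,\dots)\mapsto\beta'_1(\theta_1)\beta'_2(\theta_2)\cdots\circ\iota .
\]
At each point, all but finitely many factors are the identity. The based topological contractions of the $\beta_p'$ contract this map in $\emb^{\Top}(Y,Z)$. The homomorphism $\Lambda$ is induced by a map $\sub_\iota\to K(\Z^\infty,1)=T^\infty$. The composite $T^\infty\to\sub_\iota\to T^\infty$ is the identity on $\pi_1$, and hence is homotopic to the identity. So $H_j(T^\infty)=\bigwedge^j\Z^\infty$ is a summand of $H_j(\emb(Y,Z))$ and lies in the kernel \eqref{E:ker}. It is free of infinite rank for every $j\ge1$.
\end{proof}

Our construction of a sphere of dimension $j$ uses $j+1$ disjoint copies of $M$. In a fixed manifold it therefore produces spherical classes in only finitely many degrees, and the following remains open.

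\begin{question}\label{Q}
Given $Y$, is there a closed simply connected $Z$ for which the kernel of $\pi_j(\emb(Y,Z))\to\pi_j(\emb^{\Top}(Y,Z))$ has infinite rank for every $j\ge1$?
\end{question}

\end{document}
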